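\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{PT}{Theorem A}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mcv}{\mathcal{V}}
\newcommand{\rmp}{\mathrm{p}}
\newcommand{\cmp}{\mathrm{cp}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\arz}{a\rightarrow0^+}
\newcommand{\srz}{s\rightarrow0^+}
\newcommand{\alrz}{\alpha\rightarrow0^+}

\begin{document}

\title[Periodic Energy via a Single Integral]{Periodic Energy for Long-Range Potentials via a Single Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hardin, Saff, and Simanek defined a periodic energy of Ewald type for long-range potentials that are signed mixtures of Gaussians. They proved that its kernel is continuous and periodic, and that it agrees up to a constant with the usual lattice sum whenever that sum converges absolutely. We give a short proof of this theorem in its full generality. The kernel is written as one integral of a theta function, and a single estimate on the integrand reduces every assertion to the standard convergence theorems for integrals. The general theory of convergence factors, on which the original proof depends, is not needed. We also show that the main results of that theory follow quickly from the same estimate.
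\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\mcv=V\bbZ^d$ be a lattice in $\bbR^d$ with $\det(V)=1$, and let $\mcv^*$ be its dual, the set of $w\in\bbR^d$ with $w\cdot v\in\bbZ$ for all $v\in\mcv$. Given a potential $f:\bbR^d\rightarrow\bbR\cup\{\infty\}$, the \textit{classical periodic energy} of a configuration $\omega_N=(x_j)_{j=1}^N\in(\bbR^d)^N$ is
\begin{align}\label{classical}
E_f^{\cmp}(\omega_N):=\sum_{j\neq k}\sum_{v\in\mcv}f(x_j-x_k+v).
\end{align}
For long-range potentials, such as the Coulomb potential, the inner sum diverges and must be renormalized.

The standard remedy is due to Ewald \cite{Ewald} and goes back in spirit to Riemann's splitting of the theta integral. One writes $f$ as a mixture of Gaussians, and sums the narrow ones over $\mcv$ and the wide ones over $\mcv^*\setminus\{0\}$. Derivations of the resulting formulas by means of a Gaussian convergence factor can be found in \cite{LPS,OAB}. Hardin, Saff, and Simanek \cite{HSS} made the method rigorous for a large class of potentials; see \cite{HSSS} for an application to minimal energy asymptotics and \cite{BHS} for a textbook account of the subject. We recall their definitions.

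\vspace{2mm}

\noindent\textbf{Definition 1.} Let $f:\bbR^d\rightarrow\bbR\cup\{\infty\}$ be lower semicontinuous and finite away from $0$, and let $\mu=\mu^+-\mu^-$ be a signed measure on $(0,\infty)$ whose negative part $\mu^-$ is finite. One calls $f$ a \textit{G-type potential} with measure $\mu$ if
\begin{align}\tag{G}
f(z)=\int_0^{\infty}e^{-|z|^2t}\dd\mu(t),\qquad z\in\bbR^d.
\end{align}
One calls $f$ a \textit{weak G-type potential} with measure $\mu$ if, for some $f^*:(0,1)\rightarrow\bbR$,
\begin{align}\tag{W1}
f(z)=\lim_{\alrz}\left(\int_{\alpha}^{\infty}e^{-|z|^2t}\dd\mu(t)+f^*(\alpha)\right),\qquad z\neq0,
\end{align}
with each of these integrals finite, and if a shortest vector $w_0\in\mcv^*\setminus\{0\}$ satisfies
\begin{align}\tag{W2}
\int_0^1t^{-d/2}e^{-\pi^2|w_0|^2/t}\dd\mu(t)<\infty.
\end{align}

\vspace{2mm}

The first class contains the Riesz potentials $|z|^{-\beta}$ with $\beta>0$. The second contains the first (with $f^*=0$) as well as $-\log|z|^2$.

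\vspace{2mm}

\noindent\textbf{Definition 2.} The \textit{periodic kernel} of a weak G-type potential $f$ is
\begin{equation}\label{kernel}
\begin{split}
K_f^{\rmp}(x,y):={}&\sum_{v\in\mcv}\int_1^{\infty}e^{-|x-y+v|^2t}\dd\mu(t)\\
&+\sum_{w\in\mcv^*\setminus\{0\}}e^{2\pi iw\cdot(x-y)}\int_0^1\Big(\frac{\pi}{t}\Big)^{d/2}e^{-\pi^2|w|^2/t}\dd\mu(t),
\end{split}
\end{equation}
and the \textit{periodic energy} of $\omega_N$ is $E_f^{\rmp}(\omega_N):=\sum_{j\neq k}K_f^{\rmp}(x_j,x_k)$.

\vspace{2mm}

Our goal is a short proof of the following result, which is \cite[Theorem 1.1]{HSS}.

\begin{theorem}[Hardin, Saff, Simanek]\label{main}
Let $f$ be a weak G-type potential.
\begin{itemize}
\item[(a)] Formula \eqref{kernel} defines a continuous map $K_f^{\rmp}:\bbR^d\times\bbR^d\rightarrow\bbR\cup\{\infty\}$, and $K_f^{\rmp}(x,y)$ is finite whenever $x-y\notin\mcv$.
\item[(b)] The value $K_f^{\rmp}(x,y)$ is a function of $x-y$ alone, is symmetric in $x$ and $y$, and is $\mcv$-periodic in each of them.
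\item[(c)] If $f$ is of G-type, then there is a real constant $c_f$, depending only on $f$ and $\mcv$, such that
\[
E_f^{\cmp}(\omega_N)=E_f^{\rmp}(\omega_N)+c_fN(N-1)
\]
for every configuration $\omega_N$ for which \eqref{classical} converges absolutely.
\end{itemize}
\end{theorem}

Most of the work in \cite{HSS} goes into part (c), which is deduced from a theorem on general convergence factors \cite[Theorem 4.1]{HSS}. The proof of that theorem uses a weak convergence lemma for the measures representing the factors. It then convolves these measures with $\mu$, splits the double integral in each term of each series in \eqref{kernel}, passes to the limit term by term, and finally exchanges the limit with the two summations.

We sum the series first. The kernel then becomes the $\mu$-integral of a single function of $t$, and a Gaussian convergence factor merely translates this function. Hence one application of dominated convergence replaces all of the steps just listed. Throughout, the majorant is
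\begin{align}\label{mdef}
m_r(t):=e^{-rt}-e^{-(r+1)t}=(1-e^{-t})e^{-rt},\qquad r\geq0.
\end{align}
This choice is convenient because, for $r>0$, the $\mu$-integral of $m_r$ is the difference of two values of $f$ and so is automatically finite.

Several ingredients come from earlier work. The estimates for small and large $t$ that are merged in Lemma \ref{bound} are variants of those in \cite{HSS}, and the idea of using a Gaussian factor for part (c) is taken from there. Petrache and Serfaty \cite{PS} write the periodic Riesz kernel as one integral of the heat kernel of the torus. Closest to our approach is the work of Lee and Rose \cite[Section 3]{LR}. For positive $\mu$ they write the Ewald energy as an integral of theta functions, and they do the same for the mean-zero kernel when $\int_1^{\infty}t^{-d/2}\dd\mu(t)<\infty$. For positive $\mu$, part (c) follows at once from such a formula and Tonelli's theorem. The second example in Section \ref{single} shows that this route is not available for signed measures. Our contribution is an argument of about the same length that covers all the potentials of Definition 1, and that extends to all the convergence factors of \cite{HSS}.\footnote{These comparisons are with the papers cited. We did not have access to the text of \cite{BHS}.}

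Section \ref{single} contains the complete proof of Theorem \ref{main}. In Section \ref{factors}, which is not needed for that proof, we recover the two convergence factor theorems \cite[Theorems 4.1 and 4.3]{HSS}. Apart from basic integration theory, we use only Poisson summation for a Gaussian, which is recalled in Appendix A.

\subsection{Notation}
As in \cite{HSS}, the symbol $\int_{\alpha}^{\beta}$ denotes integration over $[\alpha,\beta)\cap(0,\infty)$. Integrals without limits are over $(0,\infty)$, and $|\mu|=\mu^++\mu^-$. We always write $q=x-y$, and we set
\[
\rho(q):=\min_{v\in\mcv}|q+v|^2,\qquad R:=\max_{q\in\bbR^d}\rho(q).
\]
The function $\rho$ is continuous and periodic, so $R<\infty$, and it vanishes exactly on $\mcv$. Note that $0<m_r(t)\leq e^{-rt}\leq1$ for $t>0$, and that $m_r(t)$ decreases as $r$ increases.

\section{The Kernel as a Single Integral}\label{single}

In this section we prove Theorem \ref{main}. For $q\in\bbR^d$ and $t>0$, define
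\[
\theta_q(t):=\sum_{v\in\mcv}e^{-|q+v|^2t},\qquad
b(t):=\begin{cases}(\pi/t)^{d/2},&t<1,\\0,&t\geq1,\end{cases}\qquad
\phi_q:=\theta_q-b.
\]
The series converges locally uniformly in $(q,t)$, so $\phi_q(t)$ is real, continuous in $q$, and right-continuous in $t$. By Poisson summation (Theorem A),
\begin{align}\label{series}
\phi_q(t)=\begin{cases}
\displaystyle\sum_{w\in\mcv^*\setminus\{0\}}e^{2\pi iw\cdot q}\Big(\frac{\pi}{t}\Big)^{d/2}e^{-\pi^2|w|^2/t},\quad&t<1,\\[6mm]
\displaystyle\sum_{v\in\mcv}e^{-|q+v|^2t},&t\geq1.
\end{cases}
\end{align}
The terms here are exactly the integrands in \eqref{kernel}. The following estimate is the only one we need.

\begin{lemma}\label{bound}
There is a constant $C$, depending only on $\mcv$, such that
\[
|\phi_q(t)|\leq C\,m_{\rho(q)}(t),\qquad q\in\bbR^d,\quad t>0.
\]
The same bound holds for the sum of the absolute values of the terms in \eqref{series}.
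\end{lemma}

\begin{proof}
Let $S$ be that sum of absolute values. If $t<1$, the inequality $e^{-u}\leq k!\,u^{-k}$ with $k=d+1$ gives
\[
S\leq t\cdot\pi^{d/2}k!\sum_{w\in\mcv^*\setminus\{0\}}|\pi w|^{-2k},\qquad\text{while}\qquad m_{\rho(q)}(t)\geq\tfrac12e^{-R}\,t.
\]
The series converges because $2k>d$. If $t\geq1$, then $|q+v|^2t\geq|q+v|^2+\rho(q)(t-1)$, so
\[
S\leq e^{R}\theta_q(1)\,e^{-\rho(q)t},\qquad\text{while}\qquad m_{\rho(q)}(t)\geq\tfrac12e^{-\rho(q)t}.
\]
Finally, $\theta_q(1)$ is continuous and periodic in $q$, hence bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $r>0$, and take $z,z'$ with $|z|^2=r$ and $|z'|^2=r+1$. Subtracting the two instances of (W1) gives
\[
f(z)-f(z')=\lim_{\alrz}\int_{\alpha}^{\infty}m_r\dd\mu.
\]
Since $\mu^-$ is finite, monotone convergence shows that $m_r\in L^1(|\mu|)$ for every $r>0$.

Write $\mu=\tau+\sigma$, where $\sigma$ is the restriction of $\mu^+$ to $[1,\infty)$. Then $m_0\in L^1(|\tau|)$, because $m_0\leq e\,m_1$ on $(0,1)$ and $|\tau|=\mu^-$ on $[1,\infty)$. We may therefore sum under the integral signs in \eqref{kernel}: for $\tau$ by Lemma \ref{bound} and Fubini's theorem, and for $\sigma$ because the terms are nonnegative. Thus the kernel is well defined, and
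\begin{align}\label{oneint}
K_f^{\rmp}(x,y)=\int\phi_q\dd\mu=\int\phi_q\dd\tau+\int\phi_q\dd\sigma.
\end{align}

By Lemma \ref{bound} and dominated convergence, the $\tau$-integral is finite and continuous in $q$ on all of $\bbR^d$, and so is the $\sigma$-integral if $\sigma$ is a finite measure. If $\sigma$ is infinite, the majorant $Cm_r$ still shows that the $\sigma$-integral is finite and continuous on each open set $\{\rho>r\}$ with $r>0$, hence on $\bbR^d\setminus\mcv$. It is also at least $\int e^{-\rho(q)t}\dd\sigma(t)$, so it equals $\infty$ on $\mcv$ and, by monotone convergence, tends to $\infty$ as $\rho(q)\rightarrow0$.
\end{proof}

\noindent\textit{Remark.} Condition (W2) was not used. In fact it follows from (W1), since by Lemma \ref{bound} its integrand is at most a constant multiple of $m_0$, which is $|\mu|$-integrable on $(0,1)$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
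As a function of $q$, the sum $\theta_q(t)$ is even and $\mcv$-periodic. Hence so is $\phi_q(t)$, and the claim follows from \eqref{oneint}.
\end{proof}

For part (c) we translate the integrand in \eqref{oneint}.

\begin{lemma}\label{shift}
Let $f$ be a G-type potential that is finite on $q+\mcv$ (as is always the case when $q\notin\mcv$). Then $e^{-\rho(q)t}$ is $|\mu|$-integrable, and the function
\[
H_q(s):=\int\phi_q(t+s)\dd\mu(t),\qquad s>0,
\]
is bounded in absolute value by a constant multiple of $e^{-\rho(q)s}$ and tends to the finite limit $K_f^{\rmp}(x,y)$ as $\srz$.
\end{lemma}

\begin{proof}
By (G), the integral $\int e^{-\rho(q)t}\dd\mu(t)$ is the value of $f$ at a shortest vector of $q+\mcv$. This value and the measure $\mu^-$ are finite, which gives the first claim. Lemma \ref{bound} yields
\begin{align}\label{product}
|\phi_q(t+s)|\leq Ce^{-\rho(q)s}e^{-\rho(q)t}.
\end{align}
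This proves the bound on $H_q$. The limit follows from dominated convergence, the right-continuity of $\phi_q$, and \eqref{oneint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $q\in\bbR^d$ satisfy $\sum_{v}|f(q+v)|<\infty$, so that Lemma \ref{shift} applies. For fixed $s>0$, the function $t\mapsto b(t+s)$ is bounded and vanishes for $t\geq1$. Together with \eqref{product}, this shows that $b(t+s)$ and $\theta_q(t+s)$ are bounded by constant multiples of $e^{-\rho(q)t}$, and so are $|\mu|$-integrable. By (G) and Fubini's theorem,
\begin{align}\label{damped}
\sum_{v\in\mcv}f(q+v)e^{-|q+v|^2s}=\int\theta_q(t+s)\dd\mu(t)=H_q(s)+\int b(t+s)\dd\mu(t).
\end{align}
As $\srz$, the left-hand side tends to $\sum_vf(q+v)$ by absolute convergence, and $H_q(s)$ tends to $K_f^{\rmp}(x,y)$. The last integral in \eqref{damped} therefore has a finite limit $c_f$. That integral does not involve $q$, so
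\[
\sum_{v\in\mcv}f(x-y+v)=K_f^{\rmp}(x,y)+c_f
\]
with the same constant wherever the series converges absolutely. Summing over the $N(N-1)$ pairs $(x_j,x_k)$ completes the proof.
\end{proof}

\noindent\textit{Remark.} The proof allows $q\in\mcv$, so configurations with $x_j-x_k\in\mcv$ for some $j\neq k$ need no separate treatment.

\vspace{2mm}

The following two examples illustrate the constant $c_f=\lim_{\srz}\int b(t+s)\dd\mu(t)$.

\vspace{2mm}

\noindent\textbf{Example: Riesz Potentials.} If $f(z)=|z|^{-\beta}$ with $\beta>d$, then $\mathrm{d}\mu(t)=t^{\beta/2-1}\dd t/\Gamma(\beta/2)$. Monotone convergence gives
\[
c_f=\int b\dd\mu=\frac{2\pi^{d/2}}{\Gamma(\beta/2)(\beta-d)},
\]
in agreement with \cite[Theorem 3.1]{HSS}.

\vspace{2mm}

\noindent\textbf{Example: A Signed Measure.} In general one cannot simply put $s=0$ in \eqref{damped}. For $n\geq1$, let $t_n=4^{-n}$. By continuity and periodicity, we may choose $t_n'\in(t_n,2t_n)$ so that $\theta_q(t_n)-\theta_q(t_n')\leq1$ for all $q$. The finite signed measure
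\[
\mu=\sum_{n=1}^{\infty}2^{-n}\big(\delta_{t_n}-\delta_{t_n'}\big)
\]
defines a G-type potential $f\geq0$ with $\sum_vf(q+v)\leq1$ for all $q$, so part (c) applies. However, $b(t_n)$ and $b(t_n')$ both exceed $2^{nd}$. Hence $b$, and therefore also $\theta_q$, has infinite integral against both $\mu^+$ and $\mu^-$.

\section{General Convergence Factors}\label{factors}

In this section we replace the Gaussian in \eqref{damped} by an arbitrary \textit{convergence factor} in the sense of \cite[(CF2) and (CF4)]{HSS}. This is a family
\[
g_a(z)=G_a(|z|^2),\qquad G_a(r)=\int e^{-rs}\dd\nu_a(s),\qquad a>0,
\]
where each $\nu_a$ is a positive measure on $(0,\infty)$ and, for every $r>0$, the value $G_a(r)$ is finite and tends to $1$ as $\arz$. The majorant \eqref{mdef} is well suited to such families, because
\begin{align}\label{small}
\int m_r\dd\nu_a=G_a(r)-G_a(r+1)\longrightarrow0\quad\text{as }\arz,\qquad r>0.
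\end{align}
This observation takes the place of \cite[Lemmas 4.2 and 4.4]{HSS}. We use it as in the proof of Korovkin's theorem on positive linear operators (see \cite{Altomare}, and \cite{BV} for exponential test functions).

We begin with G-type potentials. Let $f^{\pm}$ be given by (G) with $\mu^{\pm}$ in place of $\mu$, and set
\[
B_a(\mu):=\int_0^1\Big(\frac{\pi}{t}\Big)^{d/2}\dd(\mu*\nu_a)(t)=\iint b(t+s)\dd\mu(t)\dd\nu_a(s).
\]

\begin{theorem}[{\cite[Theorem 4.1]{HSS}}]\label{cf}
Let $f$ be a G-type potential, let $\{g_a\}_{a>0}$ be a convergence factor, and let $q=x-y\notin\mcv$. Suppose that both series $\sum_vf^{\pm}(q+v)g_a(q+v)$ converge for every $a>0$. Then $B_a(\mu)$ is finite and
\begin{align}\label{cflim}
\lim_{\arz}\left(\sum_{v\in\mcv}f(q+v)g_a(q+v)-B_a(\mu)\right)=K_f^{\rmp}(x,y).
\end{align}
\end{theorem}

\begin{proof}
Put $r=\rho(q)>0$ and $K=K_f^{\rmp}(x,y)$. By Tonelli's theorem, the hypothesis says that $\theta_q(t+s)$ is integrable against $|\mu|\times\nu_a$. So is $\phi_q(t+s)$, by \eqref{product}, and hence so is their difference $b(t+s)$. By Fubini's theorem, the expression in parentheses in \eqref{cflim} equals
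\[
\iint(\theta_q-b)(t+s)\dd\mu(t)\dd\nu_a(s)=\int H_q\dd\nu_a.
\]
By Lemma \ref{shift}, the function $e^{rs}H_q(s)-K$ is bounded and tends to $0$ as $\srz$. So for each $\epsilon>0$ there is an $M$ such that
\[
|e^{rs}H_q(s)-K|\leq\epsilon+M(1-e^{-s}),\qquad s>0.
\]
Integrating against $e^{-rs}\dd\nu_a(s)$ gives
\[
\left|\int H_q\dd\nu_a-K\,G_a(r)\right|\leq\epsilon\,G_a(r)+M\int m_r\dd\nu_a.
\]
Now let $\arz$, using \eqref{small} and $G_a(r)\rightarrow1$, and then let $\epsilon\rightarrow0$.
\end{proof}

Next let $f$ be a weak G-type potential. For $\alpha\in(0,1)$, let $\mu_{\alpha}$ be the restriction of $\mu$ to $[\alpha,\infty)$, and let $f_{\alpha}$ be the G-type potential with measure $\mu_{\alpha}$. Fix any point $u\notin\mcv$; the choice in \cite{HSS} is $u=V(\frac12,\ldots,\frac12)^T$.

\begin{theorem}[{\cite[Theorem 4.3]{HSS}}]\label{cfweak}
Let $f$ be a weak G-type potential, and let $\{g_a\}_{a>0}$ be a convergence factor with $\sum_vg_a(z+v)<\infty$ for all $z\notin\mcv$ and $a>0$. If $q=x-y\notin\mcv$, then
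\begin{align*}
K_f^{\rmp}(x,y)=\lim_{\alrz}\lim_{\arz}\bigg(&\sum_{v\in\mcv}\big(f_{\alpha}(q+v)+f^*(\alpha)\big)g_a(q+v)\\
&-f^*(\alpha)\sum_{v\in\mcv}g_a(u+v)-B_a(\mu_{\alpha})\bigg).
\end{align*}
\end{theorem}

\begin{proof}
Put $r=\min\{\rho(q),\rho(u)\}>0$. The coefficient of $f^*(\alpha)$ is
\[
\int(\theta_q-\theta_u)\dd\nu_a=\int(\phi_q-\phi_u)\dd\nu_a.
\]
Its absolute value is at most $2C\int m_r\dd\nu_a$ by Lemma \ref{bound}, so it tends to $0$ by \eqref{small}. The functions $f_{\alpha}^{\pm}$ are radially nonincreasing and hence bounded on $q+\mcv$, so Theorem \ref{cf} applies to the remaining terms. By \eqref{oneint}, the inner limit is therefore $\int_{\alpha}^{\infty}\phi_q\dd\mu$. Since $|\phi_q|\leq Cm_r\in L^1(|\mu|)$, this tends to $K_f^{\rmp}(x,y)$ as $\alrz$.
\end{proof}

Summing Theorems \ref{cf} and \ref{cfweak} over the pairs of a configuration with $x_j-x_k\notin\mcv$ for $j\neq k$ gives the statements about energies in the form in which they appear in \cite{HSS}.

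\section*{Appendix A: Poisson Summation for a Gaussian}

For completeness, we include the classical identity used in \eqref{series} with its usual proof.

\begin{PT}
If $\mcv=V\bbZ^d$ with $\det(V)=1$, then for all $q\in\bbR^d$ and $t>0$,
\[
\sum_{v\in\mcv}e^{-|q+v|^2t}=\Big(\frac{\pi}{t}\Big)^{d/2}\sum_{w\in\mcv^*}e^{2\pi iw\cdot q}e^{-\pi^2|w|^2/t}.
\]
\end{PT}

\begin{proof}
Both sides are continuous functions of $q$ on the torus $\bbR^d/\mcv$, which has volume one. Unfolding the sum shows that the Fourier coefficient of the left-hand side at $w\in\mcv^*$ is
\[
\int_{\bbR^d}e^{-|z|^2t}e^{-2\pi iw\cdot z}\dd z=\Big(\frac{\pi}{t}\Big)^{d/2}e^{-\pi^2|w|^2/t}.
\]
The two sides thus have the same Fourier coefficients, and so they are equal.
\end{proof}

\end{document}
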